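\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bt}{\mathbf t}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bU}{\mathbf U}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Decomposable form inequalities]{A short proof of Stewart's estimates for decomposable form inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2024 Stewart extended Thunder's estimates for decomposable form inequalities to forms of essentially finite type. We give a short proof of both of his theorems, each in a stronger form. For such a form $F$, of degree $d$ in $n$ variables, the inequality $0<|F(\bx)|\le m$ has $O_{n,d}(m^{n/d})$ integer solutions, and their number satisfies an asymptotic formula whose error term does not involve the height of $F$.
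\end{abstract}

\subjclass[2020]{Primary 11D75, 11J87; Secondary 11H06}
\keywords{decomposable forms, successive minima, Subspace Theorem}

\maketitle

\section{Introduction}

Let $n$ and $d$ be integers with $d>n\ge2$ and let
$$
F(\bX)=L_1(\bX)\cdots L_d(\bX)
$$
be a non-zero form in $\bX=(X_1,\dots,X_n)$ which has integer coefficients and splits into linear factors over $\C$. For a positive integer $m$ we write $N_F^*(m)$ for the number of $\bx$ in $\Z^n$ with
\begin{equation}\label{ineq}
0<|F(\bx)|\le m,
\end{equation}
and we call these points \emph{solutions}. The real points which satisfy \eqref{ineq} form a set of volume $V_Fm^{n/d}$, where $V_F$ is the volume for $m=1$. The height of $F$ is $\cH(F)=\|L_1\|\cdots\|L_d\|$, where $\|L\|$ is the Euclidean length of the coefficient vector of $L$. Constants implied by $\ll$, and the positive numbers $\varepsilon,c_1,c_2,\dots$, depend on $n$ and $d$ only.

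If $S$ is a non-zero rational subspace of $\R^n$, we regard the restriction $F|_S$ as a form with integer coefficients in $\dim S$ variables by choosing a basis of $S\cap\Z^n$. The form $F$ is of \emph{finite type} if $V_{F|_S}$ is finite for every such $S$, including $\R^n$.

In 1933 Mahler \cite{M} showed that $N_F^*(m)=V_Fm^{2/d}+O_F(m^{1/(d-1)})$ for irreducible binary forms. In 2001 Thunder \cite{Th1} settled a conjecture of Schmidt by proving that $N_F^*(m)\ll m^{n/d}$ for every form of finite type, and he extended Mahler's formula to these forms. In 2005 he obtained an error term which is uniform in $F$ when $n$ and $d$ are coprime \cite{Th3}.

A form of finite type has no rational zero other than the origin. In 2024 Stewart \cite{St} introduced a class of forms in which such zeros are allowed. He calls $F$ of \emph{essentially finite type} if
\begin{equation}\label{eft}
V_{F|_S}<\infty\quad\text{for every rational subspace $S$ with $F|_S\ne0$}
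\end{equation}
and the irreducible factors of $F$ have no common rational zero other than the origin. We shall use only \eqref{eft}. For these forms Stewart proved that
\begin{equation}\label{St1}
N_F^*(m)\ll m^{\frac1d+\frac{n-1}{d-d_F}}
\end{equation}
and, for $m\ge2$, that
\begin{equation}\label{St2}
\begin{split}
|N_F^*(m)-V_Fm^{n/d}|\ll{}&\cH(F)^{c_F}(\log m)^{n-2}m^{\frac{n-1}{d-a_F}}\\
&+(\log m+\log\cH(F))^{n-1}m^{\frac1d+\frac{n-2}{d-d_F}}.
\end{split}
\end{equation}
Here $d_F$ is the greatest number of the $L_i$ which vanish at one non-zero integer point, so that $0\le d_F<d$, while $a_F$ and $c_F$ are positive numbers introduced by Thunder. The definition of $a_F$ is recalled below.

\begin{thm}\label{T1}
Let $F$ be a decomposable form of essentially finite type with integer coefficients, of degree $d$ in $n$ variables, where $d>n\ge2$. For every positive integer $m$,
$$
N_F^*(m)\ll m^{n/d}.
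$$
\end{thm}

This contains \eqref{St1}, and improves it whenever $d_F>0$. It also contains Thunder's upper bound.

For a subspace $W$ of $\R^n$ let $e(W)$ be the number of indices $i$ for which $L_i$ vanishes identically on $W$. Let $a$ be the least real number with $a\ge1$ such that
\begin{equation}\label{defa}
e(W)\le a\codim W\quad\text{for every subspace $W\ne\{\mathbf 0\}$ of $\R^n$}.
\end{equation}
By Lemma \ref{stable} below, $a<d/n$ when $V_F$ is finite.

\begin{thm}\label{T2}
Under the hypotheses of Theorem \ref{T1},
$$
|N_F^*(m)-V_Fm^{n/d}|\ll m^{\frac{n-1}{d-a}}.
$$
\end{thm}

Since $\cH(F)\ge1$, this contains \eqref{St2} provided that $a\le a_F$. To define $a_F$ one considers the sequences $L_{i_1},\dots,L_{i_n}$ of linearly independent factors in which, for each $j<n$, the complex conjugate of $L_{i_j}$ lies in the span $E_j$ of $L_{i_1},\dots,L_{i_j}$ or is proportional to $L_{i_{j+1}}$. Then $a_F$ is the maximum of $|\{i:L_i\in E_j\}|/j$ over these sequences and over $1\le j<n$, and so $1\le a_F<d$. Such a sequence may be built by repeatedly adjoining a factor outside the current span, followed by a factor proportional to its conjugate if that is still outside the span. Given $W\ne\{\mathbf 0\}$ with $e(W)>0$, use the factors which vanish on $W$ for as long as possible. Their span is then $E_j$ for some $j\le\codim W$, whence $e(W)\le a_F\codim W$. Thus $a\le a_F$.

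A binary form of degree at least $3$ with non-zero discriminant is of essentially finite type and has $a=1$. We therefore obtain Corollary 4 of \cite{St} without the factor $\cH(F)^{d-2}$ which appears there.

\begin{cor}
If $F$ is a binary form of degree $d\ge3$ with integer coefficients and non-zero discriminant, then $|N_F^*(m)-V_Fm^{2/d}|\ll m^{1/(d-1)}$ for every positive integer $m$.
\end{cor}

Our general plan is that of Thunder and Stewart. The solutions are covered by convex bodies, the integer points of each body are either counted by its volume or lie in a hyperplane, and the very large solutions are confined to a few hyperplanes by the Subspace Theorem. Several particular ideas also come from their work. Lemma \ref{stable} is a version of one half of the Proposition in \cite{Th1}. Lemmas \ref{flag} and \ref{greedy} adapt Lemmas 1 and 5 of \cite{Th1}, the use of minimal height in \eqref{last} comes from Lemma 6 of \cite{Th1}, and Lemma \ref{large} corresponds to Lemma 8 of \cite{St}. Coverings which become coarser as the height grows occur in \cite{Th2} and \cite{St}.

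There are two new points. First, Thunder bounds the first successive minimum of a body by evaluating $F$ at a shortest vector. This value may be zero, and Stewart's substitute for it is the source of $d_F$. We use instead the leading coefficient of $F$ in a reduced basis, which is never zero; see \eqref{lead}. This step is in the spirit of the Hilbert--Mumford criterion in invariant theory. Secondly, we sort the solutions by the sizes of all $d$ factors at once. The volumes of the resulting bodies decay geometrically, by Lemma \ref{volume}, and Theorem \ref{T1} follows on adding them up. As a result its proof dispenses with the covering lemmas of \cite{Th1} and \cite{Th2}, the division into cases according to the height, the estimation of $V_F$ through an auxiliary value of $m$ and the separate treatment of powers of definite quadratic forms. Apart from classical facts about successive minima and algebraic integers, the only result we quote is Evertse's quantitative Subspace Theorem \cite{E}, which the earlier proofs also require.

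\section{Products of linear forms}

In this section and the next we allow $d>n\ge1$. We call $F$ \emph{stable} if $e(W)<(d/n)\codim W$ for every subspace $W$ of $\R^n$ other than $\{\mathbf 0\}$ and $\R^n$. The factors of a stable form have no common real zero other than the origin.

\begin{lem}\label{stable}
If $V_F$ is finite then $F$ is stable.
\end{lem}

\begin{proof}
Suppose that $W$ has codimension $r$ with $0<r<n$ and that $e=e(W)\ge rd/n$. For $R=1,2,4,\dots$ consider the set of points $\bw+\bu$ with
$$
\bw\in W,\quad R\le\|\bw\|<2R,\qquad \bu\in W^\perp,\quad\|\bu\|\le R^{1-n/r}.
$$
These sets are disjoint and have the same positive volume. On each of them $|F|\le\cH(F)(3R)^{d-e}R^{e(1-n/r)}\le3^d\cH(F)$. By homogeneity $V_F$ is infinite.
\end{proof}

Let $U_1,\dots,U_n$ be linearly independent real linear forms and let $0<y_1\le\dots\le y_n$. Denote by $j(i)$ the least $j$ such that $L_i$ is a linear combination of $U_1,\dots,U_j$, and by $W_j$ the subspace of $\R^n$ on which $U_1,\dots,U_j$ vanish. Exactly $e(W_j)$ indices $i$ have $j(i)\le j$, and so
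\begin{equation}\label{Pi}
\Pi(\bU,\by):=\prod_{i=1}^dy_{j(i)}=y_n^d\prod_{j=1}^{n-1}\Bigl(\frac{y_j}{y_{j+1}}\Bigr)^{e(W_j)}.
\end{equation}
Increasing an exponent $e(W_j)$ cannot increase the right hand side.

\begin{lem}\label{flag}
If $F$ is stable then $(y_1\cdots y_n)^d\le\Pi(\bU,\by)^n\,y_1/y_n$.
\end{lem}

\begin{proof}
For $1\le j<n$ the integer $ne(W_j)$ is less than $jd$. On replacing $e(W_j)$ by $(jd-1)/n$ in \eqref{Pi} we obtain $\Pi(\bU,\by)\ge(y_1\cdots y_n)^{d/n}(y_n/y_1)^{1/n}$.
\end{proof}

For a stable form $F$ and a vector $\bt=(t_1,\dots,t_d)$ of positive numbers put
$$
K(\bt)=\{\bx\in\R^n:|L_i(\bx)|\le t_i\text{ for }i=1,\dots,d\}.
$$
This is a compact convex body, symmetric about the origin.

\begin{lem}\label{greedy}
Let $F$ be stable. For each $\bt$ there are linearly independent forms $U_1,\dots,U_n$ among the real and imaginary parts of $L_1,\dots,L_d$, and numbers $y_1\le\dots\le y_n$ with $y_1=\min t_i$, such that $|U_j|\le y_j$ on $K(\bt)$ for each $j$ and
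$$
(y_1\cdots y_n)^d\le(t_1\cdots t_d)^n\,y_1/y_n.
$$
\end{lem}

\begin{proof}
We may suppose that $t_1\le\dots\le t_d$. From the list $\operatorname{Re}L_1$, $\operatorname{Im}L_1$, \dots, $\operatorname{Re}L_d$, $\operatorname{Im}L_d$ delete each term which lies in the span of the earlier ones. Since $F$ is stable, $n$ forms $U_1,\dots,U_n$ remain. Put $y_j=t_i$ if $U_j$ came from $L_i$. Each $L_i$ is a combination of those $U_j$ which came from $L_1,\dots,L_i$, so $y_{j(i)}\le t_i$. Now apply Lemma \ref{flag}.
\end{proof}

We next fix the coordinates and the factorization. Write $F=fP_1\cdots P_d$, where each $P_i$ is a linear form whose first non-zero coefficient is $1$. Then $f$ is a non-zero coefficient of $F$. We say that $F$ is \emph{normalized} if $f>0$, $L_i=f^{1/d}P_i$ for each $i$, and $\cH(F)\le\cH(F\circ T)$ for all $T$ in $\GL_n(\Z)$. There are only finitely many integral forms of degree $d$ and bounded height, so this can be achieved by passing to a suitable $\pm F\circ T$ and rescaling the factors. The hypotheses and conclusions of our theorems are unaffected.

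Let $F$ be normalized and write $H=\cH(F)$. As $H=f\|P_1\|\cdots\|P_d\|$ and every term of this product is at least $1$, we have
$$
1\le f\le H,\qquad\|L_i\|\le\|fP_i\|\le H.
$$
Automorphisms of $\C$ permute the $P_i$, so their coefficients, together with $\sqrt{-1}$, generate a number field of degree at most $D=2\cdot d!$. At a finite place $v$ of this field Gauss's lemma gives $|f|_v\prod_i\|P_i\|_v\le1$ for the maximum norm, and $\|P_i\|_v\ge1$. Hence each $fP_i$ has algebraic integer coefficients.

It follows that if $U$ is the real or imaginary part of some $L_i$, then $U^*=2f^{1-1/d}U$ has algebraic integer coefficients in this field, and every conjugate of $U^*$ has length at most $2H$. For $n$ linearly independent such forms, $\det(U_1^*,\dots,U_n^*)$ is a non-zero algebraic integer whose conjugates have modulus at most $(2H)^n$. Its modulus is therefore at least $(2H)^{-n(D-1)}$, and so
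\begin{equation}\label{det}
|\det(U_1,\dots,U_n)|\ge(2H)^{-nD}.
\end{equation}

\section{Bounds for volumes}

We use the following standard form of Minkowski's theorem on successive minima.

\begin{lem}\label{reduce}
Let $K$ be a compact convex body in $\R^n$, symmetric about the origin. There exist $T$ in $\GL_n(\Z)$ and $0<y_1\le\dots\le y_n$ such that
$$
c_1B\subseteq T^{-1}K\subseteq B,\qquad\text{where }B=[-y_1,y_1]\times\dots\times[-y_n,y_n].
$$
\end{lem}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_n$ be the successive minima of $K$. Then $\lambda_1\cdots\lambda_n\vol K\le2^n$, and $\Z^n$ has a basis $\bz_1,\dots,\bz_n$ with $\bz_j\in n\lambda_jK$; see Chapters V and VIII of \cite{C}. Let $\bx=\sum u_j\bz_j$. If $|u_j|\le1/(n^2\lambda_j)$ for all $j$ then $\bx\in K$. Conversely, if $\bx\in K$ then $K$ contains the convex hull of $\pm\bx$ and the points $\pm\bz_i/(n\lambda_i)$ with $i\ne j$, and a comparison of volumes gives $|u_j|\le n!\,n^{n-1}/\lambda_j$. Take $T$ with columns $\bz_n,\dots,\bz_1$ and put $y_j=n!\,n^{n-1}/\lambda_{n+1-j}$.
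\end{proof}

Let $F$ be stable and normalized, and apply Lemma \ref{reduce} to $K(\bt)$. Let $U_1,\dots,U_n$ be the coordinates of $T^{-1}\bX$ and write $L_i=\sum_jb_{ij}U_j$, so that
$$
F\circ T=\prod_{i=1}^d(b_{i1}X_1+\dots+b_{in}X_n).
$$
From $c_1B\subseteq T^{-1}K(\bt)$ we get $|b_{ij}|\ll t_i/y_j$. The last non-zero coefficient in the $i$-th factor is $b_{i,j(i)}$. Thus $\prod_ib_{i,j(i)}$ is the leading coefficient of $F\circ T$ for the lexicographic order with $X_n>\dots>X_1$. It is a non-zero integer, and therefore
\begin{equation}\label{lead}
\Pi(\bU,\by)\ll t_1\cdots t_d.
\end{equation}
The same bounds for the $b_{ij}$ give
\begin{equation}\label{last}
H\le\cH(F\circ T)\ll t_1\cdots t_d/y_1^d.
\end{equation}

\begin{lem}\label{volume}
There is an $\varepsilon>0$ such that if $F$ is stable and normalized and $t_1\cdots t_d\le1$, then
$$
\vol K(\bt)\ll\Bigl(\frac{\min t_i}{H}\Bigr)^{\varepsilon}.
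$$
\end{lem}

\begin{proof}
Put $V=\vol K(\bt)$ and $p=d+1/n$. The inequality
\begin{equation}\label{both}
(y_1\cdots y_n)^p\le(y_1\cdots y_n)^dy_n\ll y_1
\end{equation}
holds for the numbers $y_j$ of Lemma \ref{reduce}, by \eqref{lead} and Lemma \ref{flag}. For these numbers $V\le2^ny_1\cdots y_n$, so \eqref{last} gives
$$
V^p\ll H^{-1/d}.
$$
Inequality \eqref{both} also holds for the numbers $y_j$ of Lemma \ref{greedy}. For these $V\le2^ny_1\cdots y_n/|\det(U_1,\dots,U_n)|$, so \eqref{det} gives
$$
V^p\ll H^{nDp}\min t_i.
$$
Raise the first estimate for $V^p$ to the power $d(nDp+1)$ and multiply by the second. This shows that a fixed positive power of $V$ is $\ll H^{-1}\min t_i$.
\end{proof}

For $\bu$ in $\R^d$ put $|\bu|=\max|u_i|$. If $u_1+\dots+u_d\le0$ then $\min u_i\le-|\bu|/d$. For such $\bu$, and for $R>0$ and $Q\ge2$, Lemma \ref{volume} and homogeneity yield
\begin{equation}\label{decay}
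\vol K(RQ^{u_1},\dots,RQ^{u_d})\ll R^nH^{-\varepsilon}2^{-\varepsilon|\bu|/d}.
\end{equation}

\section{An application of the Subspace Theorem}

From now on $n\ge2$. In 1996 Evertse proved the following result.

\begin{lem}\label{evertse}
Let $U_1,\dots,U_n$ be linearly independent linear forms in $n$ variables whose coefficients are algebraic integers in a number field of degree at most $D$. Suppose that all conjugates of these forms have length at most $A$, and let $0<\delta<1$. Then the primitive points $\bx$ of $\Z^n$ with $\|\bx\|\ge A$ and
$$
|U_1(\bx)\cdots U_n(\bx)|<|\det(U_1,\dots,U_n)|\,\|\bx\|^{-\delta}
$$
lie in at most $2^{60n^2}\delta^{-7n}\log4D\log\log4D$ proper rational subspaces.
\end{lem}

\begin{proof}
The absolute height of each $U_j$ is at most $A$, so this is a special case of the Corollary in \cite{E}.
\end{proof}

\begin{lem}\label{large}
There is a number $c_2$ such that if $F$ is stable and normalized, then the solutions $\bx$ with $\|\bx\|\ge(2mH)^{c_2}$ lie in $\ll1$ proper rational subspaces.
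\end{lem}

\begin{proof}
Every solution is $g$ times a primitive solution for some positive integer $g$ with $g^d\le m$. It is therefore enough to treat primitive solutions $\bx$ with $\|\bx\|\ge(2mH)^{c_2-1}$. Apply Lemma \ref{greedy} with $t_i=|L_i(\bx)|$ and put $\Delta=|\det(U_1,\dots,U_n)|$. We have $t_1\cdots t_d\le m$ and $y_1\le m$, while Cramer's rule gives $\|\bx\|\ll H^{n-1}y_n/\Delta$. Hence
$$
\Bigl(\frac{|U_1(\bx)\cdots U_n(\bx)|}{\Delta}\Bigr)^d\le\frac{m^{n+1}}{\Delta^dy_n}\ll\frac{m^{n+1}H^{n-1}}{\Delta^{d+1}\|\bx\|}.
$$
If $c_2$ is large enough then, by \eqref{det}, the left hand side is less than $\|\bx\|^{-1/2}$. It is unchanged when each $U_j$ is replaced by $U_j^*$. There are at most $(2d)^n$ possibilities for $U_1^*,\dots,U_n^*$, and to each we apply Lemma \ref{evertse} with $A=2H$ and $\delta=1/(2d)$.
\end{proof}

\section{Proof of Theorem 1}

We prove by induction on $n$ that \eqref{eft} implies $N_F^*(m)\ll m^{n/d}$. In one variable there are at most $2m^{1/d}$ solutions. Let $n\ge2$. Condition \eqref{eft} passes to every non-zero restriction of $F$ to a rational subspace, and a subspace on which $F$ vanishes contains no solutions. By the inductive hypothesis, therefore, each proper rational subspace contains $\ll m^{(n-1)/d}$ solutions.

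By Lemma \ref{stable} $F$ is stable, and we may suppose that it is normalized. Put
$$
Q=\max\bigl(2,(H^\varepsilon/m)^{1/n}\bigr).
$$
Then
\begin{equation}\label{Q}
Q^nH^{-\varepsilon}\le2^n\qquad\text{and}\qquad\frac{\log(2mH)}{\log Q}\ll\log2m,
\end{equation}
the second estimate because $H^\varepsilon\le mQ^n$. For $\bk$ in $\Z^d$ let $S_\bk$ be the set of real points $\bx$ which satisfy \eqref{ineq} and
$$
Q^{k_i}m^{1/d}\le|L_i(\bx)|<Q^{k_i+1}m^{1/d}\qquad(i=1,\dots,d).
$$
We consider only those $\bk$ for which $S_\bk$ is non-empty. For these $k_1+\dots+k_d\le0$, and the sets $S_\bk$ partition the region \eqref{ineq}. The set $S_\bk$ lies in the body $K_\bk=K(\bt)$ with $t_i=Q^{k_i+1}m^{1/d}$, and \eqref{decay} with $R=Qm^{1/d}$ gives
\begin{equation}\label{cell}
\vol K_\bk\ll m^{n/d}Q^nH^{-\varepsilon}2^{-\varepsilon|\bk|/d}.
\end{equation}
Apply Lemma \ref{reduce} to each $K_\bk$. Call $\bk$ \emph{thick} if $y_1\ge1$ and \emph{thin} otherwise.

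If $\bk$ is thick then $K_\bk$ contains at most $3^ny_1\cdots y_n\ll\vol K_\bk$ integer points. By \eqref{Q} and \eqref{cell}, the thick $\bk$ together account for $\ll m^{n/d}$ solutions.

If $\bk$ is thin then the integer points of $T^{-1}K_\bk$ have first coordinate zero, so those of $K_\bk$ lie in one proper rational subspace. Now let $\bx$ be a solution in $S_\bk$ with $\|\bx\|<(2mH)^{c_2}$. The numbers $|L_i(\bx)|$ are at most $(2mH)^{c_2+1}$ and their product is at least $1$, so $\bigl|\log|L_i(\bx)|\bigr|\ll\log(2mH)$ for each $i$. By \eqref{Q}, $|\bk|\ll\log2m$, which leaves $\ll(\log2m)^d$ possibilities for $\bk$. In view of Lemma \ref{large}, the solutions belonging to thin $\bk$ thus lie in $\ll(\log2m)^d$ proper rational subspaces. Hence
\begin{equation}\label{thin}
\sum_{\bk\text{ thin}}|S_\bk\cap\Z^n|\ll m^{(n-1)/d}(\log2m)^d.
\end{equation}
This is $\ll m^{n/d}$, and the induction is complete. \qed

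\section{Proof of Theorem 2}

We keep the notation of the last section. With $T$ and $y_1,\dots,y_n$ attached to $K_\bk$ as there, put
$$
E_\bk=\min(1,y_1)\,y_2\cdots y_n.
$$
If $\bk$ is thin then $\vol S_\bk\ll E_\bk$. If $\bk$ is thick we argue as in Davenport \cite{D}. The set $T^{-1}S_\bk$ lies in $B$ and is defined by $2d+1$ polynomial inequalities of degree at most $2d$, so it meets any line in $\ll1$ intervals. In the sum of its characteristic function over $\Z^n$, replace summation by integration one variable at a time. The $j$-th replacement introduces an error $\ll\prod_{i\ne j}(2y_i+1)\ll E_\bk$. Thus $|S_\bk\cap\Z^n|$ differs from $\vol S_\bk$ by $\ll E_\bk$. By \eqref{thin}, and since $a\ge1$, it remains to prove that
\begin{equation}\label{goal}
\sum_\bk E_\bk\ll m^{\frac{n-1}{d-a}}.
\end{equation}

Note that $E_\bk\ll\vol K_\bk$. If $Q>2$ then $Q^nH^{-\varepsilon}=1/m$, and the sum is $\ll1$ by \eqref{cell}. So let $Q=2$. By \eqref{cell} again, the terms with $|\bk|>c_3\log2m$ contribute $\ll1$ for a suitable $c_3$.

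Let $W_j$ be the span of the last $n-j$ columns of $T$ and put $e_j=e(W_j)$. By \eqref{defa}, \eqref{Pi} and \eqref{lead},
\begin{equation}\label{key}
y_n^d\prod_{j=1}^{n-1}\Bigl(\frac{y_j}{y_{j+1}}\Bigr)^{e_j}\ll m,\qquad e_j\le aj\quad(1\le j<n).
\end{equation}
The number $a$ is a fraction with denominator less than $n$, and $1\le a<d/n$. Hence it takes only $\ll1$ values, and $d/n\ge a+n^{-2}$.

Consider first the $\bk$ with $e_1<a$. Put $a'=a-n^{-2}$ and $b=(d-a')/(n-1)$. Then $e_1\le a'$ and $b\ge d/n\ge a+n^{-2}$, so that $e_j\le a'+(j-1)b$ for $1\le j<n$. Inserting these bounds in \eqref{key}, and using $0<a'<b$, we find that
$$
E_\bk^{\,b}\le y_1^{a'}(y_2\cdots y_n)^b\ll m.
$$
The terms of this kind with $|\bk|\le c_3\log2m$ therefore contribute
$$
\ll m^{\frac{n-1}{d-a'}}(\log2m)^d\ll m^{\frac{n-1}{d-a}}.
$$

Consider next the $\bk$ with $e_1=a$. For these $W_1$ is a rational hyperplane on which exactly $a$ of the factors vanish. There are at most $d$ such hyperplanes, so we may fix $W=W_1$. Since $F$ is normalized we may renumber the factors so that $L_1=\dots=L_a=\gamma\ell$, where $\gamma>0$ and $\ell$ is a linear form with coprime integer coefficients which vanishes on $W$. Then $k_1=\dots=k_a$, and $F=\ell^aG$, where $G=\gamma^aL_{a+1}\cdots L_d$ has integer coefficients by Gauss's lemma. The non-zero form $G|_W$ has $n-1$ variables and degree $d-a>n-1$. It is stable, since by \eqref{defa} the number of its factors which vanish on a non-zero subspace of codimension $r\ge1$ in $W$ is at most
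$$
a(r+1)-a=ar<\frac{d-a}{n-1}\,r.
$$

Put $s=t_1/\gamma$, so that $|\ell|\le s$ on $K_\bk$. We have $\ell\circ T=\pm X_1$, and the last $n-1$ columns of $T$ form a basis of $W\cap\Z^n$. Measuring volume in $W$ with respect to this lattice, we obtain from Lemma \ref{reduce} that $y_1\ll s$ and $y_2\cdots y_n\ll\vol(K_\bk\cap W)$. Thus
\begin{equation}\label{section}
E_\bk\ll\min(1,s)\vol(K_\bk\cap W).
\end{equation}

Fix $k_1$, and hence $s$, and define $R$ by $R^{d-a}=2^dm/s^a$. The section $K_\bk\cap W$ is given in $W$ by $|L_i|\le t_i$ for $a<i\le d$, and
$$
\gamma^at_{a+1}\cdots t_d=t_1\cdots t_d/s^a\le R^{d-a}.
$$
To normalize $G|_W$ we change the basis of $W\cap\Z^n$ and multiply the forms $L_i|_W$, $a<i\le d$, by constants whose product is $\pm\gamma^a$. The sections then become bodies $K(R2^{u_{a+1}},\dots,R2^{u_d})$ for the normalized form, where $u_{a+1}+\dots+u_d\le0$ and each difference $u_i-k_i$ is fixed. So the vectors $\bu$ are distinct members of one translate of $\Z^{d-a}$, and \eqref{decay}, applied to this form, shows that the volumes of the sections have sum
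$$
\ll R^{n-1}\ll m^{\frac{n-1}{d-a}}s^{-\theta},\qquad\text{where }\theta=\frac{a(n-1)}{d-a}.
$$
As $k_1$ varies, $s$ runs through terms of a geometric progression with ratio $2$. Since $0<\theta<1$ we have $\sum_s\min(1,s)s^{-\theta}\ll1$. Together with \eqref{section} this proves \eqref{goal}, and the theorem follows. \qed

\begin{thebibliography}{9}

\bibitem{C} J.W.S.~Cassels, \textit{An introduction to the geometry of numbers}, Springer-Verlag, Berlin, 1959.

\bibitem{D} H.~Davenport, On a principle of Lipschitz, {\em J. London Math. Soc.\/} {\bf 26} (1951), 179--183.

\bibitem{E} J.-H.~Evertse, An improvement of the quantitative Subspace theorem, {\em Compositio Math.\/} {\bf 101} (1996), 225--311.

\bibitem{M} K.~Mahler, Zur Approximation algebraischer Zahlen III, {\em Acta Math.\/} {\bf 62} (1933), 91--166.

\bibitem{St} C.L.~Stewart, On the number of solutions of decomposable form inequalities, arXiv:2410.01097 (2024).

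\bibitem{Th1} J.L.~Thunder, Decomposable form inequalities, {\em Annals of Math.\/} {\bf 153} (2001), 767--804.

\bibitem{Th2} J.L.~Thunder, Volumes and diophantine inequalities associated with decomposable forms, {\em J. Number Theory\/} {\bf 101} (2003), 294--309.

\bibitem{Th3} J.L.~Thunder, Asymptotic estimates for the number of integer solutions to decomposable form inequalities, {\em Compositio Math.\/} {\bf 141} (2005), 271--292.

\end{thebibliography}

\end{document}
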